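\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\Sc}{\mc S(\bb R)}
\newcommand{\SN}{\mc S_{\mathrm{Neu}}(\bb R)}

\begin{document}

\title[SSEP with a slow site: a short proof]{A short proof of the scaling limits\\ for the exclusion process with a slow site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetric simple exclusion process in which particles leave the origin at rate $g(n)$ and every other site at rate one. Franco, Gon\c{c}alves and Sch\"utz found its hydrodynamic limit and its equilibrium fluctuations for $g(n)=1+o(1)$ and for $g(n)=\alpha n^{-\beta}$ with $\beta>1$. We give a short proof of both theorems. A summation by parts reduces the effect of the slow site to two real-valued processes. The hydrodynamic limit then follows by counting the jumps at the origin and solving an ordinary differential equation for each Fourier mode. The fluctuations follow from one time reversal. The method also proves the conjecture of those authors for $0\le\beta<1$. The case $\beta=1$ is not treated.
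\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A central aim in the theory of interacting particle systems is to derive partial differential equations, and the Gaussian fluctuations around them, from microscopic random dynamics; see \cite{kl}. When the dynamics has a local defect, one also wants to know whether the defect is seen in the limit, and through which boundary condition.

This note is about the symmetric simple exclusion process (SSEP) with a \emph{slow site}, introduced by Franco, Gon\c{c}alves and Sch\"utz \cite{fgs}. Each site holds at most one particle. A particle jumps to each empty neighboring site at rate one, unless it sits at the origin, in which case the rate is $g(n)$. Space is scaled by $n^{-1}$ and time by $n^2$.

The main results of \cite{fgs} are the following. On the discrete torus, the density of particles converges to the solution of
\begin{equation*}
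\p_t\rho\;=\;\p_u^2\rho\,,
\end{equation*}
with periodic boundary conditions if $g(n)=1+o(1)$, and with the Neumann conditions $\p_u\rho(t,0^\pm)=0$ if $g(n)=\alpha n^{-\beta}$, $\alpha>0$, $\beta>1$. On $\bb Z$, in equilibrium at density $p$, the fluctuations converge to the Ornstein--Uhlenbeck process
\begin{equation}\label{OU}
d\Y_t\;=\;\Delta\Y_t\,dt+\sqrt{2p(1-p)}\,\nabla d\mc W_t\,,
\end{equation}
again with Neumann conditions at the origin in the second case.

The SSEP with a slow \emph{bond} has similar limits \cite{fgn1,fgn2}. A slow site is more delicate, because the currents next to it are quadratic in the occupation variables and self-duality is lost. A related model, in which the trap can hold many particles, is studied in \cite{ffg}.

The only earlier proof known to us is the original one. For the hydrodynamic limit it combines tightness of the empirical measure, an entropy bound, an energy estimate adapted from \cite{fgn1}, a monotone coupling, a replacement lemma based on the Feynman--Kac formula, and traces of Sobolev functions. For the fluctuations it uses the Kipnis--Varadhan inequality, Aldous' criterion, and moment bounds modeled on the slow bond case.

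Our proof needs none of these. Instead of expanding the generator at the slow site, we keep the actual number $J^0_t$ of net crossings from $0$ to $1$. The defect then enters the evolution of the density only through
\begin{equation*}
J^0_t\qquad\text{and}\qquad K_t=\int_0^t\big(\eta_s(-1)-\eta_s(1)\big)\,ds\,,
\end{equation*}
and three observations control these processes.
\begin{itemize}
\item Arrivals at the origin alternate with departures, and departures are slow. Hence $J^0$ is at most of order $g(n)n^2$, from any initial state. For $\beta>1$ this is $o(n)$, which is all that the Neumann hydrodynamic limit requires.
\item In equilibrium, time reversal improves this bound to its square root.
\item The function $g(n)(\eta(-1)-\eta(1))$ is a weighted sum of the two currents at the origin, so the same time reversal bounds $K$.
\end{itemize}

Several ingredients are borrowed. The time reversal is the forward--backward martingale decomposition of Lyons and Zheng \cite{lz}; see \cite{dfgw} for antisymmetric functionals of reversible processes and \cite{svy} for its use in exclusion processes. The resulting bound on $J^0$ is a counterpart of \cite[Lemma 4.5]{fgs}, and the bound on $K$ plays the part of the local replacement in \cite{fgn2}. The counting argument is close in spirit to the heuristics that follow \cite[Proposition 3.4]{fgs}. Solving a linear equation instead of arguing by compactness is an idea of Nagy \cite{nagy}; see also \cite{fag}. The final passage to the Ornstein--Uhlenbeck process is the classical one \cite{hs,kl}.

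The paper is organized as follows. Section \ref{s2} contains the definitions and the two theorems. They are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} recalls the conjecture made in \cite{fgs}, and Section \ref{s6} proves its part concerning $0\le\beta<1$. The last two sections are not needed for the main theorems.

\section{Statement of results}\label{s2}

\subsection{The model}
Let $\Lambda$ be either $\bb T_n=\bb Z/n\bb Z$, with $n\geq5$, or $\bb Z$. Let $g=g(n)$ be a bounded positive sequence, and put $\xi_0=g$ and $\xi_x=1$ for $x\neq0$. We denote by $\{\eta_t:t\ge0\}$ the Markov process on $\{0,1\}^\Lambda$ with generator $n^2\mathfrak L_n$, where
\begin{equation*}
\mathfrak L_nf(\eta)\;=\;\sum_{|x-y|=1}\xi_x\,\eta(x)(1-\eta(y))\,[f(\eta^{x,y})-f(\eta)]
\end{equation*}
and $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. We write $\bb P_\mu$ and $\bb E_\mu$ when the initial law is $\mu$.

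For $p\in(0,1)$, let $\nu_p$ be the Bernoulli product measure with densities
\begin{equation*}
m_p(x)=p\quad\text{for }x\neq0\,,\qquad m_p(0)=\frac{p}{p+(1-p)g}\,.
\end{equation*}
Since $g\,m_p(0)(1-p)=p\,(1-m_p(0))$, detailed balance holds and $\nu_p$ is reversible. We abbreviate $\bb P_p=\bb P_{\nu_p}$ and $\bb E_p=\bb E_{\nu_p}$. The two regimes of interest are
\begin{equation*}
\textrm{(P)}\quad g(n)=1+o(1)\,,\qquad\qquad\textrm{(N)}\quad n\,g(n)\to0\,.
\end{equation*}
Regime (N) contains $g(n)=\alpha n^{-\beta}$ for all $\alpha>0$ and $\beta>1$.

A time horizon $T>0$ is fixed, and $\|X\|_T=\sup_{t\le T}|X_t|$. Constants $C$ may depend on $T$, $p$, $\sup_ng(n)$ and the test function, but not on $n$. Bounds written $O(\cdot)$ hold with such constants, uniformly in $t\le T$ and in the trajectory.

\subsection{Hydrodynamics}
Here $\Lambda=\bb T_n$. We identify $\bb T=\bb R/\bb Z$ with $[0,1)$, so that $0^-$ means $1^-$, and we write $\<\cdot,\cdot\>$ for the inner product of $L^2[0,1]$. Fix a measurable profile $\gamma:\bb T\to[0,1]$.

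\begin{definition}
A function $\rho$ is a weak solution of the \emph{periodic} heat equation with initial condition $\gamma$ if
\begin{equation}\label{weak}
\<\rho_t,H\>-\<\gamma,H\>-\int_0^t\<\rho_s,H''\>\,ds\;=\;0
\end{equation}
for all $t\le T$ and $H\in C^2(\bb T)$. It is a weak solution of the \emph{Neumann} heat equation if it belongs to $L^2(0,T;\mc H^1(0,1))$ and, for all $t\le T$ and $H\in C^2[0,1]$, the left side of \eqref{weak} equals $\int_0^t\big(\rho_s(0^+)H'(0^+)-\rho_s(0^-)H'(0^-)\big)\,ds$.
\end{definition}

By a \emph{mode} we mean one of the functions $\cos(2\pi ku)$, $\sin(2\pi ku)$ in the periodic case, and one of the functions $\cos(\pi ku)$, $u\in[0,1)$, in the Neumann case, with $k=0,1,2,\dots$ A mode satisfies $H''=-\lambda H$ for some $\lambda\ge0$, and Neumann modes have $H'(0^\pm)=0$. So every weak solution satisfies
\begin{equation}\label{modes}
\<\rho_t,H\>\;=\;e^{-\lambda t}\<\gamma,H\>\qquad\text{for every mode }H\,,
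\end{equation}
which proves uniqueness. Conversely, the Fourier series defined by \eqref{modes} is a classical solution for $t>0$ and tends to $\gamma$ in $L^2$ as $t\downarrow0$. By Parseval's identity it has $\|\rho_t\|_{L^2}\le1$ and $\int_0^T\|\p_u\rho_t\|_{L^2}^2\,dt\le\frac12$. Integration by parts then shows that it is a weak solution.

Write $\<\pi^n_t,H\>=\frac1n\sum_{x\in\bb T_n}H(\frac xn)\eta_t(x)$. Initial laws $\mu_n$ are \emph{associated} to $\gamma$ if $\<\pi_0^n,H\>\to\<\gamma,H\>$ in probability for every $H\in C(\bb T)$.

\begin{theorem}\label{th:hydro}
Let $\{\mu_n\}$ be associated to $\gamma$. Then, for every $H\in C(\bb T)$,
\begin{equation*}
\lim_{n\to\infty}\bb E_{\mu_n}\Big[\,\sup_{t\le T}\big|\<\pi^n_t,H\>-\<\rho_t,H\>\big|\,\Big]\;=\;0\,,
\end{equation*}
where $\rho$ is the unique weak solution, with initial condition $\gamma$, of the periodic heat equation in regime {\rm(P)} and of the Neumann heat equation in regime {\rm(N)}.
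\end{theorem}

\begin{remark}
About the hypotheses: In \cite[Theorem 2.2]{fgs}, $\gamma$ is continuous off the origin and bounded away from zero, and $\mu_n$ is the product measure with densities $\gamma(x/n)$. These measures are associated to $\gamma$, by Chebyshev's inequality and convergence of Riemann sums. So Theorem \ref{th:hydro} contains that result. The lower bound on $\gamma$ is not needed.
\end{remark}

\subsection{Equilibrium density fluctuations}
Here $\Lambda=\bb Z$ and the initial law is $\nu_p$. The fluctuation field is
\begin{equation*}
\Y^n_t(H)\;=\;\frac1{\sqrt n}\sum_{x\in\bb Z}H(\tfrac xn)\big(\eta_t(x)-m_p(x)\big)\,.
\end{equation*}

\begin{definition}
$\Sc$ is the Schwartz space. $\SN$ consists of the functions $H$ which are right-continuous at $0$ and smooth elsewhere, have finite seminorms $\sup_{u\neq0}(1+|u|^\ell)|H^{(k)}(u)|$ for all $k,\ell\ge0$, and satisfy $H^{(2k+1)}(0^\pm)=0$ for all $k\geq 0$. We set $\mc E=\Sc$ in regime (P) and $\mc E=\SN$ in regime (N).
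\end{definition}

In both cases $\nabla H$ and $\Delta H$ are the first two derivatives off the origin, extended to $0$ by right-continuity. Reflecting each half of $H$ evenly identifies $\SN$ with two copies of the closed subspace of even functions in $\Sc$. Hence $\mc E$ is always a nuclear Fr\'echet space, and $\Delta$ maps $\mc E$ to itself. Let $P_r$ be the heat semigroup on $\mc E$, acting on each of the two copies in regime (N). The map $r\mapsto P_rH$ is continuously differentiable in $\mc E$, with derivative $\Delta P_rH$.

\subsection{Ornstein--Uhlenbeck process}
Put $\chi=p(1-p)$ and $\sigma^2(H)=2\chi\|\nabla H\|^2_{L^2(\bb R)}$. As in \cite{fgs}, equation \eqref{OU} is understood as the following martingale problem.

\begin{proposition}\label{prop:OU}
There is at most one law of a process $\Y$ in $\mc C([0,T],\mc E')$ such that, for all $H\in\mc E$,
\begin{itemize}
\item[i)] $\mc M_t(H)=\Y_t(H)-\Y_0(H)-\int_0^t\Y_s(\Delta H)\,ds$ and $\mc M_t(H)^2-\sigma^2(H)\,t$ are martingales for the filtration $\mc F_t$ generated by $\Y$;
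\item[ii)] $\Y_0(H)$ is centered Gaussian with variance $\chi\|H\|_{L^2(\bb R)}^2$.
\end{itemize}
\end{proposition}

\begin{proof}
This is due to Holley and Stroock \cite{hs}; we recall the argument. Let $s=r_0<\dots<r_k=t$ and $H_r=P_{t-r}H$. By L\'evy's theorem, $\sum_i[\mc M_{r_{i+1}}(H_{r_i})-\mc M_{r_i}(H_{r_i})]$ is centered Gaussian and independent of $\mc F_s$, with variance $\sum_i\sigma^2(H_{r_i})(r_{i+1}-r_i)$. This sum equals
\begin{equation*}
\Y_t(H)-\Y_s(P_{t-s}H)+\sum_i\int_{r_i}^{r_{i+1}}\big[\Y_{r_{i+1}}(\Delta H_r)-\Y_r(\Delta H_{r_i})\big]\,dr\,.
\end{equation*}
The last term vanishes with the mesh, since $(r,r')\mapsto\Y_r(\Delta H_{r'})$ is continuous by the Banach--Steinhaus theorem. So $\Y_t(H)-\Y_s(P_{t-s}H)$ is centered Gaussian and independent of $\mc F_s$, with variance $\int_0^{t-s}\sigma^2(P_rH)\,dr$. Together with ii) and linearity in $H$, this determines the finite-dimensional distributions.
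\end{proof}

The next statement contains \cite[Theorem 2.10]{fgs}. Its proof also gives the existence of $\Y$.

\begin{theorem}[C.L.T. for the density]\label{th:clt}
In each of the regimes {\rm(P)} and {\rm(N)}, under $\bb P_p$, the fields $\Y^n$ converge in distribution in the Skorohod space $\mc D([0,T],\mc E')$ to the Ornstein--Uhlenbeck process of Proposition \ref{prop:OU}.
\end{theorem}

\section{Hydrodynamics}\label{s3}

\subsection{Currents}
In this subsection $\Lambda$ is $\bb T_n$ or $\bb Z$, and the initial law is arbitrary. Let $J^x_t$ be the number of jumps from $x$ to $x+1$ up to time $t$, minus the number of jumps from $x+1$ to $x$. Then
\begin{equation}\label{cons}
\eta_t(x)-\eta_0(x)\;=\;J^{x-1}_t-J^x_t\,.
\end{equation}
The instantaneous current is
\begin{equation*}
j_x(\eta)\;=\;\xi_x\,\eta(x)(1-\eta(x+1))-\xi_{x+1}\,\eta(x+1)(1-\eta(x))\,.
\end{equation*}
The compensated currents $W^x_t=J^x_t-n^2\int_0^tj_x(\eta_s)\,ds$ are orthogonal martingales, with $\<W^x\>_t=n^2\int_0^t|j_x(\eta_s)|\,ds$. For $x\neq-1,0$ we have $j_x=\eta(x)-\eta(x+1)$.

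\begin{lemma}\label{lem:count}
Let $N_t$ be the number of jumps into or out of the origin up to time $t$. Then $\|J^0\|_T\le N_T$ and $\bb E[N_T]\le4gn^2T+1$.
\end{lemma}

\begin{proof}
The first bound is clear. Departures from the origin occur at rate at most $2gn^2$. They alternate with arrivals, so there is at most one more arrival than there are departures.
\end{proof}

Call $H$ \emph{admissible} if it is a mode (when $\Lambda=\bb T_n$) or belongs to $\mc E$ (when $\Lambda=\bb Z$). Such a function may jump at the origin, but its two one-sided derivatives there have a common value $H'(0)$. In regime (N) this value is zero. Fix $q\in[0,1]$, write $\bar\eta(x)=\eta(x)-q$, and set
\begin{equation*}
S_t(H)=\sum_{x}H(\tfrac xn)\,\bar\eta_t(x)\,,\qquad d_x=H(\tfrac{x+1}n)-H(\tfrac xn)\,.
\end{equation*}
Recall that $K_t=\int_0^t(\eta_s(-1)-\eta_s(1))\,ds$. Both theorems rest on the following formula.

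\begin{proposition}\label{prop:dec}
For admissible $H$,
\begin{equation}\label{dec}
S_t(H)\;=\;S_0(H)+\int_0^tS_s(H'')\,ds+M_t+R_t\,,
\end{equation}
where $M_t=\sum_{x\neq-1,0}d_xW^x_t$ is a martingale with $\bb E\|M\|_T^2\le Cn$, and
\begin{equation}\label{rem}
R_t\;=\;\big[H(\tfrac1n)-H(-\tfrac1n)\big]\,J^0_t\;-\;nH'(0)\,K_t\;+\;O(1)\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{cons}, $S_t(H)-S_0(H)=\sum_xd_xJ_t^x$. On $\bb Z$ all sums converge absolutely, because $H$ decays rapidly. Also by \eqref{cons}, $|J^{-1}_t-J^0_t|\le1$. So the terms $x=-1,0$ add up to $(d_{-1}+d_0)J^0_t+O(1)$, which gives the first term of \eqref{rem}.

The other terms add up to $M_t$ plus the time integral of
\begin{equation*}
n^2\sum_{x\neq-1,0}d_x\,j_x\;=\;\sum_{x\neq-1,0,1}n^2(d_x-d_{x-1})\,\bar\eta(x)+n^2d_1\,\bar\eta(1)-n^2d_{-2}\,\bar\eta(-1)\,.
\end{equation*}
No increment in this formula touches the origin, so Taylor's formula applies. It gives $\sum_{x\neq-1,0,1}|n^2(d_x-d_{x-1})-H''(\frac xn)|=O(1)$, and shows that $n^2d_1$ and $n^2d_{-2}$ both equal $nH'(0)+O(1)$. The right side is therefore
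\begin{equation*}
\sum_xH''(\tfrac xn)\,\bar\eta(x)-nH'(0)\big(\eta(-1)-\eta(1)\big)+O(1)\,.
\end{equation*}
Finally, Doob's inequality gives $\bb E\|M\|_T^2\le4n^2T\sum_{x\neq-1,0}d_x^2\le Cn$.
\end{proof}

\subsection{The contribution of the slow site}
For the rest of this section, $\Lambda=\bb T_n$ and $q=0$.

\begin{lemma}\label{lem:rem}
In both regimes, $\bb E_{\mu_n}\|R\|_T=o(n)$ for every mode $H$.
\end{lemma}

\begin{proof}
In regime (N) we have $H'(0)=0$. By Lemma \ref{lem:count}, $\bb E_{\mu_n}\|R\|_T\le C(gn^2+1)=o(n)$.

In regime (P) we have $H(\frac1n)-H(-\frac1n)=\frac2nH'(0)+O(n^{-2})$, while $\bb E_{\mu_n}\|J^0\|_T\le Cn^2$. So it is enough to show that
\begin{equation}\label{per}
\bb E_{\mu_n}\big\|2n^{-2}J^0-K\big\|_T\;\longrightarrow\;0\,.
\end{equation}
Now $2J^0_t=J^{-1}_t+J^0_t+O(1)$ and $j_{-1}+j_0=\eta(-1)-\eta(1)+O(|1-g|)$. Hence
\begin{equation*}
2n^{-2}J_t^0-K_t\;=\;n^{-2}(W^{-1}_t+W^0_t)+O\big(|1-g|+n^{-2}\big)\,,
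\end{equation*}
and \eqref{per} follows because $\bb E_{\mu_n}\|W^x\|_T\le Cn$ by Doob's inequality.
\end{proof}

\subsection{Hydrodynamic limit}

\begin{proof}[Proof of Theorem \ref{th:hydro}]
Let $H$ be a mode with $H''=-\lambda H$. Put $X_t=\<\pi^n_t,H\>$ and $\eps_t=(M_t+R_t)/n$. Equation \eqref{dec} reads $X_t=X_0-\lambda\int_0^tX_s\,ds+\eps_t$, so
\begin{equation*}
\big|X_t-e^{-\lambda t}X_0\big|\;=\;\Big|\eps_t-\lambda\int_0^te^{-\lambda(t-s)}\eps_s\,ds\Big|\;\le\;2\|\eps\|_T\,.
\end{equation*}
By Proposition \ref{prop:dec} and Lemma \ref{lem:rem}, $\bb E_{\mu_n}\|\eps\|_T\to0$. Moreover, $X_0$ is bounded and tends to $\<\gamma,H\>$ in probability. This holds even if $H$ jumps at the origin: $H$ can be made continuous by changing it on $[-\delta,\delta]$, which has mass at most $2\delta+\frac1n$ under $\pi^n_0$. In view of \eqref{modes}, the theorem is proved for modes.

In either regime, every $H\in C(\bb T)$ is a uniform limit of linear combinations of modes, by Weierstrass' theorem. Both $|\<\pi^n_t,H\>|$ and $|\<\rho_t,H\>|$ are at most $\|H\|_\infty$, so the general case follows.
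\end{proof}

\section{Equilibrium density fluctuations}\label{s4}

We now take $\Lambda=\bb Z$, $q=p$ and $H\in\mc E$. The point is to improve the bound on $R$ from $o(n)$ to $o(\sqrt n)$.

\subsection{Time reversal}
We start from the identity
\begin{equation}\label{id}
g\,\big(\eta(-1)-\eta(1)\big)\;=\;g^{\,1-\eta(1)}\,j_{-1}(\eta)+g^{\,1-\eta(-1)}\,j_0(\eta)\,.
\end{equation}
If $\eta(-1)=\eta(1)$, the two weights agree and $j_{-1}+j_0=0$. If $\eta(-1)=1$ and $\eta(1)=0$, the right side is $g(1-\eta(0))+g\eta(0)=g$. The remaining case is the mirror image of this one.

For weights $a_{-1}(\eta)$ and $a_0(\eta)$, define
\begin{equation}\label{AB}
A_t=\sum_{x=-1,0}\int_0^ta_x(\eta_{s-})\,dJ^x_s\,,\qquad B_t=n^2\sum_{x=-1,0}\int_0^t(a_xj_x)(\eta_s)\,ds\,.
\end{equation}
We use two choices of $(a_{-1},a_0)$:
\begin{equation}\label{weights}
(0,1),\ \text{ for which }A=J^0;\qquad\big(g^{\,1-\eta(1)},\,g^{\,1-\eta(-1)}\big),\ \text{ for which }B=gn^2K\,.
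\end{equation}
In both cases the weights are bounded uniformly in $n$, and a jump across $\{x,x+1\}$ does not change $a_x$.

\begin{lemma}\label{lem:rev}
$\bb E_p\|J^0\|_T^2+\bb E_p\|gn^2K\|_T^2\le C(gn^2+1)$.
\end{lemma}

\begin{proof}
Take either choice in \eqref{weights}. The process $U=A-B$ is a martingale with quadratic variation at most $CN_T$. By Doob's inequality and Lemma \ref{lem:count}, $\bb E_p\|U\|_T^2\le C(gn^2+1)$.

Let $\widehat U$ be the same functional of the reversed path $t\mapsto\eta_{(T-t)-}$. By reversibility, $\widehat U$ has the law of $U$. Reversal changes the direction of each jump, but changes neither its weight nor the time integrals. So, except at the finitely many times when a particle enters or leaves the origin,
\begin{equation*}
\widehat U_T-\widehat U_{T-t}\;=\;-A_t-B_t\,.
\end{equation*}
Thus $\|A+B\|_T\le2\|\widehat U\|_T$, while $\|A-B\|_T=\|U\|_T$. It follows that $\bb E_p\|A\|_T^2$ and $\bb E_p\|B\|_T^2$ are both at most $C(gn^2+1)$.
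\end{proof}

Insert Lemma \ref{lem:rev} into \eqref{rem}. In regime (N) the coefficient of $J^0$ is bounded and that of $K$ is zero. In regime (P) they are $O(1/n)$ and $O(n)$. For large $n$ we get
\begin{equation}\label{two}
\frac1n\,\bb E_p\|R\|_T^2\;\le\;
\begin{cases}
C\,(ng+n^{-1})&\text{in regime (N)},\\
C\,(ng)^{-1}&\text{in regime (P)}.
\end{cases}
\end{equation}
The fields $\Y^n_t$ and $n^{-1/2}S_t$ differ only in the centering at the origin, hence by $O(n^{-1/2})$. With $\mc M^n=n^{-1/2}M$, equation \eqref{dec} becomes, in both regimes,
\begin{equation}\label{decY}
\Y^n_t(H)=\Y^n_0(H)+\int_0^t\Y^n_s(\Delta H)\,ds+\mc M^n_t+\mc R^n_t\,,\qquad\bb E_p\|\mc R^n\|_T^2\to0\,.
\end{equation}
The slow site plays no further role.

\begin{remark}
About regime (P): The drift of $\Y^n(H)$ contains the term $\sqrt n\,(1-g)H'(0)\,\eta(0)(\eta(1)-\eta(-1))$. In \cite[Subsection 4.2]{fgs} it is counted among errors of order $n^{-1/2}$, but in general it is pointwise small only if $g=1+o(n^{-1/2})$. So averaging in time is needed even in this regime. Here it is supplied by the bound on $K$.
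\end{remark}

\subsection{Tightness}
We use two standard theorems.
\begin{itemize}
\item \emph{Martingale C.L.T.} \cite[Theorem 7.1.4]{ek}. Consider square-integrable martingales starting at zero, with jumps bounded by constants that tend to zero. If their predictable quadratic variations are continuous and tend in probability to $\sigma^2t$ for each $t$, then they converge in distribution to a Brownian motion of variance $\sigma^2t$.
\item \emph{Mitoma's criterion} \cite{mit}. Let $\mc E$ be a nuclear Fr\'echet space. If $\{\Y^n(H)\}$ is tight in $\mc D([0,T],\bb R)$ for each $H\in\mc E$, then $\{\Y^n\}$ is tight, and relatively compact in distribution, in $\mc D([0,T],\mc E')$.
\end{itemize}

We go through the terms of \eqref{decY}. First, $\Y^n_0(H)$ is a sum of independent centered variables of size $O(n^{-1/2})$, and its variance tends to $\chi\|H\|^2_{L^2(\bb R)}$. By Lindeberg's theorem it converges to the Gaussian law in ii) of Proposition \ref{prop:OU}.

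Next, by stationarity and the Cauchy--Schwarz inequality,
\begin{equation*}
\bb E_p\Big[\Big(\int_s^t\Y^n_r(\Delta H)\,dr\Big)^2\Big]\;\le\;(t-s)^2\,\bb E_p\big[\Y^n_0(\Delta H)^2\big]\;\le\;C(t-s)^2\,.
\end{equation*}
So the integral term is tight in $\mc C([0,T],\bb R)$, by Kolmogorov's criterion.

Finally, the jumps of $\mc M^n$ are $O(n^{-3/2})$, and $\<\mc M^n\>_t=\int_0^t\Gamma_n(\eta_s)\,ds$ with
\begin{equation*}
\Gamma_n(\eta)\;=\;n\sum_{x\neq-1,0}d_x^2\,\big(\eta(x)-\eta(x+1)\big)^2\,.
\end{equation*}
Under $\nu_p$, the mean of $\Gamma_n$ is $2\chi n\sum_{x\neq-1,0}d_x^2$, which tends to $\sigma^2(H)$. Its variance is at most $3n^2\sum_{x\neq-1,0}d_x^4\le C/n$, because non-adjacent terms are independent. By stationarity, $\<\mc M^n\>_t\to\sigma^2(H)\,t$ in $L^2$. Hence $\mc M^n$ converges to a Brownian motion of variance $\sigma^2(H)\,t$.

Each term on the right of \eqref{decY} is thus tight with continuous limit points, and so is $\Y^n(H)$. By Mitoma's criterion, $\{\Y^n\}$ is relatively compact. Its limit points have continuous paths, since $\mc E$ is separable.

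\subsection{Characterization of limit points}
Let $\Y$ be the limit along a subsequence. We have already checked ii) of Proposition \ref{prop:OU}. Define $\mc M(H)$ from $\Y$ as in i). By \eqref{decY}, $(\Y^n,\mc M^n)$ converges in distribution to $(\Y,\mc M(H))$. In particular, $\mc M(H)$ is a Brownian motion of variance $\sigma^2(H)\,t$.

For $s_1,\dots,s_k\le s\le t$, $H_1,\dots,H_k\in\mc E$ and $F$ bounded and continuous,
\begin{equation*}
\bb E_p\big[(\mc M^n_t-\mc M^n_s)\,F\big(\Y^n_{s_1}(H_1),\dots,\Y^n_{s_k}(H_k)\big)\big]\;=\;0\,.
\end{equation*}
This identity passes to the limit, because $\mc M^n$ is bounded in $L^2$. So $\mc M(H)$ is a continuous square-integrable $\mc F_t$-martingale. Its quadratic variation is $\sigma^2(H)\,t$, and i) follows. By Proposition \ref{prop:OU} all limit points coincide, which proves Theorem \ref{th:clt}.\qed

\section{Conjectures and open questions}\label{s5}

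For $g(n)=\alpha n^{-\beta}$, it is conjectured in \cite[Section 5]{fgs} that the limits for $0\le\beta<1$ are those of regime (P), and that a Robin boundary condition appears at $\beta=1$. The two bounds in \eqref{two} point to the same threshold, and the next section proves the first part of the conjecture. At $\beta=1$ our estimates make neither $J^0$ nor $K$ negligible, and one would have to relate these two processes to each other. We leave that case open.

\section{Scaling limits for $0\le\beta<1$}\label{s6}

\begin{theorem}
The conclusions of Theorems \ref{th:hydro} and \ref{th:clt} for regime {\rm(P)} hold whenever $g$ is bounded and $n\,g(n)\to\infty$. In particular, they hold for $g(n)=\alpha n^{-\beta}$ with $\alpha>0$ and $0\le\beta<1$.
\end{theorem}

\begin{proof}
Section \ref{s4} used nothing else about regime (P), so the fluctuations are already proved. For the hydrodynamic limit only \eqref{per} needs a new proof. We use an exponential form of Lemma \ref{lem:rev} and then change the initial law, as is done in \cite{kov}.

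Define $A$ and $B$ on $\bb T_n$ by \eqref{AB}, with either choice in \eqref{weights}. Let $\kappa=\max\{1,\sup_ng(n)\}$, which bounds the weights, and let $|\theta|\le1/(2\kappa)$. Write $\delta_s=A_s-A_{s-}$. The stochastic exponential of $\theta(A-B)$ is
\begin{equation*}
e^{-\theta B_t}\prod_{s\le t}(1+\theta\delta_s)\,.
\end{equation*}
It is a positive local martingale, so its mean under $\bb P_{1/2}$ is at most one. Reversing time on $[0,t]$, we see that the same bound holds with $1-\theta\delta_s$ in place of $1+\theta\delta_s$. Take the geometric mean of the two variables, and use $\sqrt{1-y}\ge e^{-y}$ for $0\le y\le\frac14$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\bb E_{1/2}\big[\exp\{-\theta B_t-\kappa^2\theta^2N_t\}\big]\;\le\;1\,.
\end{equation*}

For large $n$ we have $g\ge1/n$, so every configuration has $\nu_{1/2}$-probability at least $e^{-Cn}$. Therefore $\bb P_{\mu_n}\le e^{Cn}\,\bb P_{1/2}$. Using both signs of $\theta$, we obtain for $\theta>0$
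\begin{equation*}
\bb E_{\mu_n}\big[\exp\{\theta|B_t|-\kappa^2\theta^2N_t\}\big]\;\le\;2e^{Cn}\,.
\end{equation*}
By Jensen's inequality and Lemma \ref{lem:count}, $\bb E_{\mu_n}|B_t|\le C(n/\theta+\theta gn^2)$. The choice $\theta=(ng)^{-1/2}$ is allowed for large $n$ and gives $\bb E_{\mu_n}|B_t|\le Cn\sqrt{ng}$. For the two choices in \eqref{weights}, this says that
\begin{equation*}
\bb E_{\mu_n}\Big|\int_0^tj_0(\eta_s)\,ds\Big|\;\le\;\frac C{\sqrt n}\qquad\text{and}\qquad\bb E_{\mu_n}|K_t|\;\le\;\frac C{\sqrt{ng}}\,.
\end{equation*}
Both processes are $\kappa$-Lipschitz in $t$, so their suprema over $[0,T]$ also vanish in $L^1$. Since $n^{-2}J^0_t=\int_0^tj_0(\eta_s)\,ds+n^{-2}W^0_t$ and $\bb E_{\mu_n}\|W^0\|_T\le Cn$, this proves \eqref{per}.
\end{proof}

\end{document}
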